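\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\D}{\mathbf{D}^b}
\newcommand{\Schur}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ra}{\rightarrow}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Flops and the Hochschild structure]{Flops, tensor cohomology, and the Hochschild structure}
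\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Hochschild structure of a smooth projective variety is built from
the cohomology of differential forms and of polyvector fields. We ask
whether other tensor bundles give rise to derived invariants, and prove
the following:
\begin{itemize}
\item[--] in an explicit stable range, a linear combination of the
numbers $h^q(\Schur_\lambda\Omega\otimes\Schur_\mu T)$ is invariant
under Atiyah flops if and only if its terms with $q>0$ involve only
forms and polyvector fields;
\item[--] of the state spaces that C\u ald\u araru conjectured to be
functorial for integral transforms, one for each closed surface, only
that of the torus is functorial;
\item[--] in genus at least two these spaces are derived invariants of
curves and surfaces, but not of Calabi-Yau threefolds.
\end{itemize}
The derived invariance of the Hodge numbers themselves is left open.
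\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a smooth complex projective variety. The
Hochschild-Kostant-Rosenberg theorem expresses its Hochschild homology
and cohomology through two families of tensor bundles:
\[ HH_i(X)\iso\bigoplus_{p-q=i}H^q(X,\Omega^p_X),\qquad
   HH^i(X)\iso\bigoplus_{p+q=i}H^q(X,\Lambda^pT_X). \]
Both are invariants of the derived category $\D(X)$, and homology is
functorial for all integral transforms~(\cite{Cal},~\cite{CalWil}). In
this paper we ask whether the cohomology of any other tensor bundle
behaves in this way.

\subsection{}
\label{subsec:conj}
A positive answer is predicted in~\cite[Appendix~A]{Cal}. Following
Roberts, Sawon and Willerton, C\u ald\u araru attaches to $X$ a
topological field theory in which a pair of pants acts by $\Delta_*$ or
$\Delta^*$, where $\Delta$ is the diagonal embedding. Its value on the
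closed surface of genus $g$ is the graded vector space
\[ V_g(X)=H^*\bigl(X,(\Delta^*\Delta_*)^g\cO_X\bigr), \]
which we call the {\em state space}. Thus $V_0(X)=H^*(X,\cO_X)$ and
$V_1(X)=HH_*(X)$, while for $g\geq2$ the bundles
$\Omega_X^{p_1}\otimes\cdots\otimes\Omega_X^{p_g}$ appear.

The main conjecture of that appendix is that a kernel in $\D(X\times Y)$
induces a transformation between the theories of $X$ and $Y$, and hence
maps $V_g(X)\ra V_g(Y)$ for all $g$. It is stated informally, and we
test it through the following consequence. Call $V_g$ {\em functorial}
if linear maps $V_g(X)\ra V_g(Y)$ of degree zero can be assigned to
isomorphism classes of kernels, compatibly with identities and
composition. This is the property from which~\cite{Cal} predicts the
derived invariance of the numbers $h^{0,q}$.

\subsection{}
Later work has concentrated on that last prediction, and on Kontsevich's
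stronger conjecture that all Hodge numbers are derived invariants. The
stronger conjecture holds for threefolds~\cite{PopSch}, for
fourfolds~(\cite{Abu1},~\cite{Ant}; see also~\cite{Abu2}) and for
hyperk\"ahler varieties~\cite{Tae}. The numbers $h^{0,1}$ and $h^{0,2}$
are invariant in every dimension~(\cite{PopSch},~\cite{Abu3}). In
positive characteristic the conjecture is false~\cite{AddBra}.

\subsection{}
To state our results, let $\Schur_\lambda$ be the Schur functor of a
partition $\lambda$. A {\em tensor number} is a finite rational
combination
\[ I(X)=\sum_{\lambda,\mu,q}c_{\lambda,\mu,q}\,
   h^q(X,\Schur_\lambda\Omega_X\otimes\Schur_\mu T_X). \]
It has {\em type} $(d,e)$ if only terms with $|\lambda|+|\mu|\leq d$ and
$q\leq e$ occur. The two sides of an Atiyah flop, over any base, are
derived equivalent~(\ref{subsec:flops}). Our main theorem determines
the tensor numbers that these flops preserve.

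\begin{theorem}
\label{thm:main}
Let $I$ be a tensor number of type $(d,e)$, and fix $n\geq4d^2+2e+4$.
The following are equivalent:
\begin{itemize}
\item[a.] $I$ is invariant under Atiyah flops of $n$-folds;
\item[b.] every term of $I$ with non-zero coefficient has one of the
forms
\[ h^q(\Omega^p),\qquad h^q(\Lambda^pT),\qquad
   h^0(\Schur_\lambda\Omega\otimes\Schur_\mu T). \]
\end{itemize}
In particular, {\rm b} holds if $I$ is a derived invariant of $n$-folds.
\end{theorem}

Apart from spaces of global sections, which depend only on the
complement of the flopped locus, the summands of the Hochschild
structure are therefore the only candidates in this range. Some
restriction on the range is needed, because the top cohomology of a
tensor bundle is also preserved by flops, and so are the coefficients
of the elliptic genus~\cite{Tot}. For covariant tensors we obtain a
converse to Kontsevich's theorem on the Hodge numbers of $K$-equivalent
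varieties (Corollary~\ref{cor:K}).

\subsection{}
The state spaces involve tensors outside this range, and we treat them
separately.

\begin{theorem}
\label{thm:tqft}
\leavevmode
\begin{itemize}
\item[a.] For $g\geq2$, the graded vector space $V_g$ is a derived
invariant of $n$-folds if and only if $n\leq2$. For each $n\geq3$ there
is one pair of derived equivalent $n$-folds with trivial canonical
bundle whose state spaces differ for all $g\geq2$.
\item[b.] $V_g$ is functorial if and only if $g=1$.
\end{itemize}
\end{theorem}

The conjecture of~(\ref{subsec:conj}) thus fails for every closed
connected surface except the torus. It is suggested in~\cite{Cal} that
the theory should be corrected by inserting powers of the Serre functor.
In genus at least two this cannot help, since on our examples the Serre
functor is a shift.

We have not been able to decide the derived invariance of the numbers
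$h^{0,q}$, or of the Hodge numbers in general. Theorem~\ref{thm:tqft}
rules out the proposed explanation of the former by functoriality, but
not the invariance itself.

\subsection{}
The closest precedent for Theorem~\ref{thm:main} is Totaro's
determination of the Chern numbers that are invariant under Atiyah
flops~\cite{Tot}, from which we take the idea of testing an invariant on
fibre bundles whose fibres are flopping threefolds. The formulation in
terms of linear combinations follows Kotschick and
Schreieder~\cite{KotSch}. The dependence of $H^1(\Omega\otimes T)$ on
the choice of a crepant resolution has been studied in string
theory~\cite{Asp}. Since cobordism methods see only Euler
characteristics, our task is to separate the cohomological degrees.

After the preliminaries of Section~\ref{sec:prel}, we do this in
Section~\ref{sec:twist}, reducing the problem to the characters of a
torus acting on the first cohomology of a threefold. These characters
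are computed in Section~\ref{sec:cone}, and Theorem~\ref{thm:main}
follows in Section~\ref{sec:class}. Section~\ref{sec:cy} contains the
Calabi-Yau example, and Section~\ref{sec:states} the proof of
Theorem~\ref{thm:tqft}.

\vspace{1.5mm}
\noindent
\textbf{Conventions.} Unless we say otherwise, varieties are smooth,
connected and projective over $\C$. Equivalences are exact and
$\C$-linear. Projective bundles parametrize lines. We fix an elliptic
curve $E$ with origin $o$. A subscript $j$ on a representation of $\Gm$,
or on its dimension, refers to the part of weight $j$.

\section{Preliminaries}
\label{sec:prel}

This section sets up the algebra of tensor bundles and proves the easy
half of Theorem~\ref{thm:main}.

\subsection{}
\label{subsec:ring}
Let $R=\Q[\psi_k : k\in\Z\setminus\{0\}]$, with $\deg\psi_k=|k|$. Regard
$\psi_1,\psi_2,\ldots$ as power sums, let $s_\lambda$ be the
corresponding Schur functions, and let $\bar s_\mu$ be the same
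polynomials in $\psi_{-1},\psi_{-2},\ldots$. The products
$W=s_\lambda\bar s_\mu$ form a basis of $R$. For a vector bundle $V$ put
\[ W(V)=\Schur_\lambda V\otimes\Schur_\mu V^\vee. \]
We abbreviate $H^q(X,W(\Omega_X))$ to $H^q(X,W)$, and extend its
dimension to a linear function $f\mapsto h^q(X,f)$ on $R$. A tensor
number is then a finite sum $I(X)=\sum_qh^q(X,f_q)$ with $f_q\in R$.

In rational $K$-theory, $f\mapsto f(V)$ is the ring homomorphism that
sends $\psi_k$ to the $k$-th Adams operation of $V$.

Let $\nabla:R\ra R\otimes R$ be the ring homomorphism with
$\nabla\psi_k=\psi_k\otimes1+1\otimes\psi_k$. By the
Littlewood-Richardson rule $\nabla W=\sum W'\otimes W''$, a sum with
repetitions of products of basis elements, and
\[ W(V'\oplus V'')\iso\bigoplus W'(V')\otimes W''(V''). \]
An extension of vector bundles gives a filtration with the same graded
pieces, which splits wherever the extension does. In terms of the
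partial derivatives $\partial_k=\partial/\partial\psi_k$, Taylor's
formula reads
\begin{equation}
\label{eq:taylor}
\nabla f=\sum_\alpha\partial^\alpha f\otimes\frac{\psi^\alpha}{\alpha!}.
\end{equation}

\subsection{}
Write $e_p=s_{(1^p)}$ and $\bar e_p=\bar s_{(1^p)}$ for the basis
elements that correspond to $\Omega^p$ and $\Lambda^pT$, and let
$\cH\subset R$ be their span for $p\geq0$. For $0<k\leq p$ we have
$\partial_ke_p=(-1)^{k-1}e_{p-k}/k$.

\begin{lemma}
\label{lem:socle}
If $f\notin\cH$, then some derivative $\partial^\alpha f$, possibly $f$
itself, is congruent modulo $\cH$ to a non-zero element of the form
\begin{equation}
\label{eq:socle}
c\,\psi_1\psi_{-1}+\sum_{|k|\geq2}c_k\psi_k.
\end{equation}
\end{lemma}

\begin{proof}
Replace $f$ by a derivative of maximal order among those not in $\cH$.
Then $\partial_kf\in\cH$ for every $k$. It suffices to show that any $f$
with this property is congruent to an element~(\ref{eq:socle}).

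For $k>0$ give $\psi_k$ bidegree $(k,0)$ and $\psi_{-k}$ bidegree
$(0,k)$. Since $\cH$ is bigraded, we may assume that $f$ is non-zero and
homogeneous of bidegree $(a,b)$.

Suppose $a,b>0$. The space $\cH$ is zero in every bidegree with two
positive entries, so $\partial_kf=0$ for $-b<k<a$. Hence $f$ is a
multiple of $\psi_a\psi_{-b}$. Then $\psi_a$ and $\psi_{-b}$ lie in
$\cH$, which forces $a=b=1$.

Suppose $b=0$ and $a\geq2$. Subtracting a multiple of $e_a$, we arrange
that $\partial_1f=0$. For $0<k<a$ the derivative $\partial_kf$ is a
multiple of $e_{a-k}$ and is killed by $\partial_1$, so it vanishes.
Thus $f$ is a multiple of $\psi_a$. The case $a=0$, $b\geq2$ is
symmetric, and in the remaining bidegrees $f\in\cH$.
\end{proof}

\subsection{}
\label{subsec:flops}
Let $B$ be smooth and projective, not necessarily connected, and let
$A_+,A_-$ be bundles of rank two on $B$. Varieties $X_+,X_-$ are related
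by an {\em Atiyah flop} over $B$ if $X_\pm$ contains $\PP(A_\pm)$ with
normal bundle $\cO(-1)\otimes A_\mp$, and blowing up these subvarieties
yields the same variety $\tilde X$, with exceptional divisor
$D=\PP(A_+)\times_B\PP(A_-)$.

In this situation $\D(X_+)\iso\D(X_-)$. This is a theorem of Bondal and
Orlov~\cite{BonOrl}; for an arbitrary base see~\cite{AddDonMea}
or~\cite{VdB}.

\begin{proposition}
\label{prop:easy}
The numbers $h^0(X,W)$, $h^q(X,\Omega^p)$ and $h^q(X,\Lambda^pT)$ are
invariant under Atiyah flops in every dimension.
\end{proposition}

\begin{proof}
The varieties $X_\pm$ are isomorphic outside subsets of codimension two,
which settles $h^0$. Both canonical bundles pull back to
$\cL=\omega_{\tilde X}(-D)$, and $\cL|_D$ is the pull-back of a line
bundle $\cM$ on $B$. The blow-up and projective bundle formulas for
Hodge cohomology with coefficients~\cite{RaoYanYan} give, for either
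sign and for every $m\in\Z$,
\begin{align*}
h^q(\tilde X,\Omega^p\otimes\cL^m)
 ={}&h^q(X_\pm,\Omega^p\otimes\omega^m)\\
 &+h^{q-1}(B,\Omega^{p-1}\otimes\cM^m)
  +h^{q-2}(B,\Omega^{p-2}\otimes\cM^m).
\end{align*}
Now take $m=0$ and $m=-1$, and use
$\Lambda^pT\iso\Omega^{n-p}\otimes\omega^{-1}$.
\end{proof}

\section{The twisting construction}
\label{sec:twist}

Here we show that an invariant tensor number imposes conditions on the
first cohomology of threefolds with a torus action.

\subsection{}
\label{subsec:models}
Let $A_\pm$ now be two-dimensional vector spaces, and put
\[ C_\pm=\PP(A_\pm),\qquad N_\pm=\cO_{C_\pm}(-1)\otimes A_\mp. \]
The total spaces $U_\pm$ of $N_\pm$ are the two small resolutions of the
cone $U_0\subset A_+\otimes A_-$ of decomposable tensors. Let $G$ be the
product of maximal tori of $SL(A_+)$ and $SL(A_-)$ with the group $\Gm$
that scales $U_0$.

\begin{definition}
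A {\em model} is a $G$-equivariant projective compactification $P_0$ of
$U_0$, smooth away from the vertex, whose two small resolutions
$P_\pm\supset U_\pm$ are projective. For a model set
\[ \delta(W)=[H^1(P_+,W)]-[H^1(P_-,W)] \]
in the rational character ring of $G$, and extend $\delta$ linearly to
$R$. We call $f\in R$ {\em balanced} if, for every model, $\delta(f)$ is
a multiple of the trivial character.
\end{definition}

\subsection{}
If $\Gm$ acts on a variety $Y$ and $L$ is a line bundle on a variety
$S$, let $Y_L\ra S$ be the associated bundle with fibre $Y$. We
normalize the construction so that the character of weight $j$ gives the
line bundle $L^j$. The variety $Y_L$ is projective, because an ample
bundle on $Y$ can be linearized, and $\Gm$ acts on it along the fibres.

Let $\sigma$ be the automorphism of $R$ given by
$\psi_k\mapsto\psi_k+1$, so that $(\sigma f)(V)=f(V\oplus\cO)$.

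\begin{lemma}
\label{lem:twist}
For a line bundle $\eta$ of degree zero on $E$ we have
\[ h^b(Y_\eta,f)=\sum_{j\,:\,\eta^j\iso\cO}
   \bigl(h^b(Y,\sigma f)_j+h^{b-1}(Y,\sigma f)_j\bigr). \]
\end{lemma}

\begin{proof}
We may take $f=W$. A holomorphic connection on $\eta$ gives a splitting
$\Omega_{Y_\eta}\iso\Omega_{Y_\eta/E}\oplus\cO$. The $b$-th direct image
of $W(\Omega_{Y_\eta})$ on $E$ is therefore
\[ \bigoplus_jH^b(Y,W(\Omega_Y\oplus\cO))_j\otimes\eta^j. \]
A non-trivial line bundle of degree zero on $E$ has no cohomology, and
the Leray spectral sequence over a curve degenerates.
\end{proof}

\begin{proposition}
\label{prop:balanced}
Let $q,d\geq1$, and let $I(X)=\sum_{b\leq q}h^b(X,f_b)$ with
$\deg f_b\leq d$. Suppose that $I$ is invariant under Atiyah flops in
some dimension $n\geq4d^2+2q+4$. Then $\partial^\alpha f_q$ is balanced
for every $\alpha$, including $\alpha=0$.
\end{proposition}

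\begin{proof}
Suppose that for some model a non-trivial character occurs in
$\delta(\partial^\alpha f_q)$. Choose a one-parameter subgroup
$\Gm\ra G$ which separates the finitely many characters that occur, and
on which the given one has weight $j>0$. All weights below refer to this
subgroup. Put
\[ \delta_j(f)=h^1(P_+,f)_j-h^1(P_-,f)_j,\qquad
   v=(\delta_j\otimes1)\nabla f_q\in R. \]
Then $\deg v\leq d$, and $v\neq0$ by~(\ref{eq:taylor}). We shall reach a
contradiction in three steps.

\vspace{1mm}
\noindent
{\em Step 1: isolating two weights.} Since $n-q-3\geq4d^2+q+1$, we can
choose $n_1,\ldots,n_{2d}\geq2d$ with sum $n-q-3$, and this sum exceeds
$q$. Let
\[ M=\PP^{n_1}\times\cdots\times\PP^{n_{2d}},\qquad S=M\times E^{q-1},
   \qquad L=\cO_M(a)\boxtimes\cO_E(-o)^{\boxtimes(q-1)}, \]
where $a\in\Z^{2d}$, and let $Y_\pm=(P_\pm)_L$. For $\eta$ of degree
zero on $E$, the $n$-folds
$(Y_\pm)_\eta=(P_\pm)_{L\boxtimes\eta}$ are related by an Atiyah flop
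over $S\times E$. Set $f_{q+1}=0$, $g_b=\sigma(f_b+f_{b+1})$, and
\[ \epsilon_i=\sum_{b\leq q}
   \bigl(h^b(Y_+,g_b)_i-h^b(Y_-,g_b)_i\bigr). \]
By Lemma~\ref{lem:twist} and the invariance of $I$, the sum of the
$\epsilon_i$ over those $i$ with $\eta^i\iso\cO$ is zero. Taking $\eta$
of infinite order gives $\epsilon_0=0$. Taking $\eta$ of order $r$ gives
$\sum_{r\mid i}\epsilon_i=0$. Only finitely many $\epsilon_i$ are
non-zero, so descending induction on $r$ shows that
$\epsilon_r+\epsilon_{-r}=0$ for all $r>0$.

\vspace{1mm}
\noindent
{\em Step 2: isolating one degree.} Let $\rho:Y_\pm\ra S$ be the
projection. Its cotangent sequence splits equivariantly, locally on $S$.
By~(\ref{subsec:ring}), the part of weight $i$ in
$R^c\rho_*W(\Omega_{Y_\pm})$ has a filtration with graded pieces
\[ H^c(P_\pm,W')_i\otimes W''(\Omega_S)\otimes L^i. \]
Each $W''(\Omega_S)$ is a sum of exterior tensor products of bundles on
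the factors of $S$, trivial on the copies of $E$. Let all entries of $a$
be large. By Serre vanishing, duality and the K\"unneth formula,
$W''(\Omega_S)\otimes L^{-j}$ has cohomology only in degree $\dim M>q$.
Hence $\epsilon_{-j}=0$, and so $\epsilon_j=0$.

Likewise $W''(\Omega_S)\otimes L^j$ has cohomology only in degree $q-1$.
It follows that
\[ h^b(Y_\pm,W)_j=\sum h^{b-q+1}(P_\pm,W')_j\cdot j^{q-1}
   \chi\bigl(M,W''(\Omega_M\oplus\cO^{q-1})\otimes\cO(ja)\bigr). \]
This vanishes for $b<q-1$. For $b=q-1$ it is the same for both signs,
because $H^0(P_+,W')\iso H^0(P_-,W')$ equivariantly. Only $b=q$ is left.
As $g_q=\sigma f_q$ and $\nabla\sigma=(1\otimes\sigma)\nabla$, we get
\[ 0=\epsilon_j=j^{q-1}
   \chi\bigl(M,v(\Omega_M\oplus\cO^q)\otimes\cO(ja)\bigr). \]

\vspace{1mm}
\noindent
{\em Step 3: the vanishing of $v$.} The Euler characteristic is a
polynomial in the twist, so the last one vanishes with any line bundle
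in place of $\cO(ja)$. Line bundles span $K_0(M)$ and the Euler pairing
is non-degenerate. Therefore $v(\Omega_M\oplus\cO^q)=0$ in
\[ K_0(M)\otimes\Q=
   \Q[x_1^{\pm1},\ldots,x_{2d}^{\pm1}]\big/
   \bigl((x_i-1)^{n_i+1}\bigr), \]
where $x_i$ is the class of $\cO(-1)$ on the $i$-th factor. By the Euler
sequence this element is obtained from $v$ by the substitution
\begin{equation}
\label{eq:subst}
\psi_k\mapsto q-2d+\sum_{i=1}^{2d}(n_i+1)x_i^k,\qquad 0<|k|\leq d.
\end{equation}
The result is a Laurent polynomial with all exponents in $[-d,d]$. Since
$n_i\geq2d$, the monomials with such exponents are linearly independent
in $K_0(M)\otimes\Q$, so this Laurent polynomial is zero. But the $2d$
functions in~(\ref{eq:subst}) are algebraically independent, as their
Jacobian is a non-zero multiple of the generalized Vandermonde
determinant $\det(x_i^{k-1})$. Hence $v=0$, a contradiction.
\end{proof}

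\section{Computations on the quadric cone}
\label{sec:cone}

The goal of this section is the following statement.

\begin{proposition}
\label{prop:unbalanced}
A non-zero element $f=c\,\psi_1\psi_{-1}+\sum_{|k|\geq2}c_k\psi_k$ is
not balanced.
\end{proposition}

\subsection{}
\label{subsec:levels}
Fix a model, with contractions $\pi_\pm:P_\pm\ra P_0$. The Leray
spectral sequence gives an exact sequence
\[ 0\ra H^1(P_0,\pi_{\pm*}W(\Omega))\ra H^1(P_\pm,W)\ra H^1(U_\pm,W). \]
The first term does not depend on the sign, since sections of a vector
bundle extend across the curves $C_\pm$. If $K_\pm(W)$ denotes the image
of the last map, we thus have
\[ \delta(W)=[K_+(W)]-[K_-(W)]. \]

We call the weight for the scaling factor of $G$ the {\em level},
normalized so that linear functions on $U_0$ have level $1$. Let
$r:U_\pm\ra C_\pm$ be the projection and let $W=s_\lambda\bar s_\mu$.
The sequence
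\[ 0\ra r^*\Omega_{C_\pm}\ra\Omega_{U_\pm}\ra r^*N_\pm^\vee\ra0 \]
and its dual show that $r_*W(\Omega_{U_\pm})$ has levels at least
$-|\mu|$, and that its part of level $-|\mu|$ is
\[ \overline W_\pm=\Schur_\lambda\Omega_{C_\pm}\otimes\Schur_\mu N_\pm. \]
This summand is included by means of the maps
$r^*\Omega_{C_\pm}\ra\Omega_{U_\pm}$ and $r^*N_\pm\ra T_{U_\pm}$. The
projection onto it is restriction to $C_\pm$, followed by
$\Omega_{U_\pm}|_{C_\pm}\ra\Omega_{C_\pm}$ and
$T_{U_\pm}|_{C_\pm}\ra N_\pm$. Consequently $K_\pm(W)$ is zero in levels
below $-|\mu|$, and in level $-|\mu|$ it is a subspace of
$H^1(C_\pm,\overline W_\pm)$.

\subsection{}
Our first model is the projective quadric cone, for which
$P_\pm=\PP(N_\pm\oplus\cO)$. We keep the letter $r$ for the projection
to $C_\pm$. The divisor at infinity is $C_+\times C_-$.

\begin{lemma}
\label{lem:first}
For the first model, the part of level $-|\mu|$ in $K_\pm(W)$ is all of
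$H^1(C_\pm,\overline W_\pm)$.
\end{lemma}

\begin{proof}
Translations of the affine plane extend to the projective plane, so the
map $r^*N_\pm\ra T$ is defined on all of $P_\pm$. The same is then true
of $r^*\overline W_\pm\ra W(\Omega)$. Hence the inclusion of
$H^1(C_\pm,\overline W_\pm)$ in $H^1(U_\pm,W)$ factors through
$H^1(P_\pm,W)$.
\end{proof}

\subsection{}
To detect $\Omega\otimes T$ we need a less symmetric model. Choose a
torus fixed point $\ell\in C_-$, that is, a stable line in $A_-$, and
consider the surface
\[ \Sigma=\PP(\cO(-1)\otimes\ell\oplus\cO)\subset P_+. \]
It is ruled over $C_+$, contains the zero section $C_+$, and meets the
divisor at infinity in $\Gamma=C_+\times\{\ell\}$. Blow up $\Gamma$, and
then blow up the intersection of the exceptional divisor with the strict
transform of $\Sigma$. Both centres are $G$-stable and lie at infinity,
so the same blow-ups can be made on $P_0$ and $P_-$. This gives the
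second model $P'_\pm$.

\begin{lemma}
\label{lem:second}
For the second model, $\delta(\psi_1\psi_{-1})$ is non-zero in level
$-1$.
\end{lemma}

\begin{proof}
Here $W(\Omega)=\Omega\otimes T$, and both spaces
$H^1(C_\pm,\Omega_{C_\pm}\otimes N_\pm)$ have dimension four. We show
that $K_-(W)$ contains the whole of this space and that $K_+(W)$ does
not.

The map $P'_-\ra P_-$ is an isomorphism outside the fibre over
$\ell\in C_-$. For $m\gg0$ the translations therefore define a regular
map $r^*(N_-(-m\ell))\ra T_{P'_-}$. So $K_-(W)$ contains the image of
\[ H^1(C_-,\Omega_{C_-}\otimes N_-(-m\ell))\ra
   H^1(C_-,\Omega_{C_-}\otimes N_-), \]
and this map is surjective.

On the other side, identify $\Sigma$ with its strict transform in
$P'_+$. Its normal bundle in $P_+$ is $r^*\cO(-1)\otimes\cO(\Gamma)$,
and each blow-up twists this by $\cO(-\Gamma)$. Its normal bundle in
$P'_+$ is thus
\[ \cN=r^*\cO(-1)\otimes\cO_\Sigma(-\Gamma). \]
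The composition
\begin{equation}
\label{eq:comp}
H^1(P'_+,\Omega\otimes T)\ra H^1(C_+,\Omega_{C_+}\otimes N_+)\ra
H^1(C_+,\Omega_{C_+}\otimes\cN|_{C_+})
\end{equation}
factors through $H^1(\Sigma,\Omega_\Sigma\otimes\cN)$, and we claim that
this group is zero.

The subbundle $r^*\Omega_{C_+}\otimes\cN$ has degree $-1$ on the
rulings, so it has no cohomology. The quotient
$\omega_{\Sigma/C_+}\otimes\cN$ has no direct image in degree zero, and
by relative duality
\[ R^1r_*(\omega_{\Sigma/C_+}\otimes\cN)\iso
   \cO(-1)\otimes(r_*\cO_\Sigma(\Gamma))^\vee\iso\cO(-1)\oplus\cO(-2). \]
This bundle has no sections, which proves the claim. The second map
in~(\ref{eq:comp}) is a surjection onto $H^1(\PP^1,\cO(-3))\neq0$, so
the first map is not surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unbalanced}]
Let $x+x^{-1}$ and $y+y^{-1}$ be the characters of $A_+$ and $A_-$, and
write $\chi_m(x)=x^m+x^{m-2}+\cdots+x^{-m}$. There are three cases.

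Suppose that $c_{-k}\neq0$ for some $k\geq2$, and take $k$ maximal. The
element $\psi_{-k}$ is a combination of the $\bar s_\mu$ with $|\mu|=k$.
By~(\ref{subsec:levels}) no other term of $f$ contributes in level $-k$.
Since $\Schur_\mu N_\pm=\cO(-k)\otimes\Schur_\mu A_\mp$,
Lemma~\ref{lem:first} shows that for the first model the part of level
$-k$ in $\delta(f)$ is
\[ c_{-k}\bigl(\chi_{k-2}(x)(y^k+y^{-k})
   -\chi_{k-2}(y)(x^k+x^{-k})\bigr). \]
The monomial $x^{k-2}y^k$ has a non-zero coefficient.

Suppose next that all $c_{-k}$ with $k\geq2$ vanish and that $c\neq0$.
Only $\psi_1\psi_{-1}$ contributes in level $-1$, and
Lemma~\ref{lem:second} applies.

Finally suppose that $f=\sum_{k\geq2}c_k\psi_k$. The element $\psi_k$ is
$s_{(k)}$ plus a combination of Schur functions with at least two rows,
and the latter vanish on the line bundle $\Omega_{C_\pm}$. By
Lemma~\ref{lem:first}, for the first model the part of level $0$ in
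$\delta(f)$ is
\[ \sum_{k\geq2}c_k\bigl(\chi_{2k-2}(x)-\chi_{2k-2}(y)\bigr). \]
For the largest $k$ with $c_k\neq0$, this contains the non-trivial
character $x^{2k-2}$.
\end{proof}

\section{The classification of invariant tensor numbers}
\label{sec:class}

We can now combine the results of the previous three sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} shows that b implies a. Write
$I(X)=\sum_bh^b(X,f_b)$, so that condition b says that $f_b\in\cH$ for
all $b\geq1$. Assume that a holds and b fails, and let $q\geq1$ be the
largest index with $f_q\notin\cH$. The terms of index greater than $q$
are invariant under flops, so we may discard them. By
Proposition~\ref{prop:balanced}, all derivatives of $f_q$ are then
balanced.

Every $u\in\cH$ is balanced as well, by the same proposition applied to
$h^1(X,u)$, which is invariant in all dimensions. Balanced elements form
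a vector space, so Lemma~\ref{lem:socle} produces a non-zero balanced
element of the form~(\ref{eq:socle}). This contradicts
Proposition~\ref{prop:unbalanced}.

The last assertion of the theorem follows from~(\ref{subsec:flops}).
\end{proof}

\subsection{}
Two birational varieties are {\em $K$-equivalent} if their canonical
divisors have the same pull-back to a common resolution.

\begin{corollary}
\label{cor:K}
A finite rational combination of the numbers
$h^q(X,\Schur_\lambda\Omega_X)$ is invariant under $K$-equivalence in
all dimensions if and only if it involves only Hodge numbers and the
birational invariants $h^0(X,\Schur_\lambda\Omega_X)$.
\end{corollary}

\begin{proof}
Atiyah flops are $K$-equivalences, so the condition is necessary by
Theorem~\ref{thm:main}. It is sufficient by Kontsevich's theorem that
$K$-equivalent varieties have the same Hodge numbers
(see~\cite{DenLoe}).
\end{proof}

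\section{A pair of Calabi-Yau threefolds}
\label{sec:cy}

The varieties used so far are uniruled and of large dimension. In this
section we show that the cohomology of $\Sym^2\Omega$ already changes
under a classical flop of Calabi-Yau threefolds.

\subsection{}
Let $g_0,g_1$ be general quartic forms on $\PP^4$, and let $X_0$ be the
quintic
\[ x_0g_1-x_1g_0=0. \]
It contains the plane $\Pi=\{x_0=x_1=0\}$, and its singularities are the
sixteen nodes $x_0=x_1=g_0=g_1=0$. Let $X_+$ and $X_-$ be the closures
of the graphs of the rational maps
\[ [x_0:x_1]=[g_0:g_1]\qquad\mbox{and}\qquad[x_0:g_0]=[x_1:g_1] \]
from $X_0$ to $\PP^1$. These are small projective resolutions with
trivial canonical bundle, related by an Atiyah flop over sixteen points.

\begin{proposition}
\label{prop:cy}
We have $h^1(X_+,\Sym^2\Omega)\leq3$ and $h^1(X_-,\Sym^2\Omega)\geq10$.
Consequently
\[ h^2(X_-,\Sym^2\Omega)-h^2(X_+,\Sym^2\Omega)\geq7. \]
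\end{proposition}

\begin{proof}
We use the Euler sequence on $\PP^m$ and its symmetric square
\begin{equation}
\label{eq:euler}
0\ra\Sym^2\Omega_{\PP^m}\ra\cO(-2)^{\binom{m+2}{2}}\ra\cO(-1)^{m+1}\ra0.
\end{equation}

The threefold $X_+$ is an anticanonical divisor in the blow-up $F$ of
$\PP^4$ along $\Pi$. This blow-up is a toric Fano fourfold, and is a
$\PP^3$-bundle $\rho:F\ra\PP^1$. From
\[ 0\ra(\Omega_F\otimes\omega_F)|_{X_+}\ra\Sym^2\Omega_F|_{X_+}\ra
   \Sym^2\Omega_{X_+}\ra0 \]
and the restriction sequences we obtain
\begin{align*}
h^1(X_+,\Sym^2\Omega)\leq{}&h^1(F,\Sym^2\Omega_F)
  +h^2(F,\Sym^2\Omega_F\otimes\omega_F)\\
 &+h^2(F,\Omega_F\otimes\omega_F)+h^3(F,\Omega_F\otimes\omega_F^2).
\end{align*}
On a projective toric manifold $H^i(\Omega^p\otimes L)=0$ for $i>0$ and
$L$ ample~\cite{BucEtAl}. By Serre duality the last two terms therefore
vanish.

The bundle $\Sym^2\Omega_F$ has a filtration with graded pieces
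\[ \rho^*\cO(-4),\qquad\rho^*\cO(-2)\otimes\Omega_{F/\PP^1},\qquad
   \Sym^2\Omega_{F/\PP^1}. \]
The first has $h^1=3$. The second has $h^1=h^0(\PP^1,\cO(-2))=0$. The
third has no cohomology on the fibres, by~(\ref{eq:euler}). Hence
$h^1(F,\Sym^2\Omega_F)\leq3$. After twisting by $\omega_F$, the three
pieces restrict on a fibre to $\cO(-4)$, $\Omega(-4)$ and
$\Sym^2\Omega\otimes\cO(-4)$, which have cohomology only in degree
three. So $h^2(F,\Sym^2\Omega_F\otimes\omega_F)=0$, and the first
inequality follows.

The map that defines $X_-$ is constant on $\Pi$, so $\Pi$ lifts
isomorphically to $X_-$. By adjunction its normal bundle there is
$N=\cO_\Pi(-3)$. The restriction of $\Sym^2\Omega_{X_-}\otimes\cO(\Pi)$
to $\Pi$ contains the line bundle $N^{-2}\otimes N=\cO_\Pi(3)$. Let
$\cF$ be its inverse image, so that
\[ 0\ra\Sym^2\Omega_{X_-}\ra\cF\ra\cO_\Pi(3)\ra0. \]
Since $h^0(\cO_\Pi(3))=10$, the second inequality will follow from
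$H^0(\cF)=0$.

Let $X^\circ$ be the smooth locus of $X_0$. Multiplication by $x_0$
embeds $H^0(\cF)$ in the space of sections of the last term of
\[ 0\ra\Omega_{\PP^4}(-4)|_{X^\circ}\ra
   (\Sym^2\Omega_{\PP^4})(1)|_{X^\circ}\ra
   (\Sym^2\Omega_{X^\circ})(1)\ra0. \]
As $X_0$ has depth three at the nodes, removing them does not change
$H^0$ or $H^1$ of a vector bundle. So $\cO(k)$ has no $H^0$ or $H^1$ on
$X^\circ$ for $k<0$. By~(\ref{eq:euler}) the middle term has no
sections, and by the Euler sequence the first term has no $H^1$. Thus
$H^0(\cF)=0$.

Finally, $h^0(\Sym^2\Omega)$ is the same on both sides by
Proposition~\ref{prop:easy}, and so is $h^3(\Sym^2\Omega)$ by Serre
duality. The threefolds have $c_1=0$ and equal Euler numbers, so
$\chi(\Sym^2\Omega)$ agrees as well. The change in $h^2$ therefore
equals the change in $h^1$.
\end{proof}

\section{The state spaces of closed surfaces}
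\label{sec:states}

It remains to prove Theorem~\ref{thm:tqft}. We begin with the positive
statement in low dimension.

\subsection{}
The projection formula gives
$\Delta^*\Delta_*\cF\iso\cF\otimes\Delta^*\Delta_*\cO_X$, and
$\Delta^*\Delta_*\cO_X\iso\bigoplus_p\Omega_X^p[p]$ by the
Hochschild-Kostant-Rosenberg theorem~\cite{Cal2}. The part of $V_g(X)$
of homological degree $i$ is thus
\begin{equation}
\label{eq:states}
V_{g,i}(X)\iso\bigoplus_{p_1+\cdots+p_g-q=i}
H^q(X,\Omega_X^{p_1}\otimes\cdots\otimes\Omega_X^{p_g}).
\end{equation}

\begin{proposition}
\label{prop:surfaces}
If $X$ and $Y$ are derived equivalent and of dimension at most two, then
$h^q(X,W)=h^q(Y,W)$ for all $q$ and $W$.
\end{proposition}

\begin{proof}
Derived equivalent curves over $\C$ are isomorphic. For surfaces we use
the classification of Bridgeland-Maciocia~\cite{BriMac} and
Kawamata~\cite{Kaw}. If $X$ and $Y$ are not isomorphic, then one of the
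following holds:
\begin{itemize}
\item[--] both are abelian surfaces;
\item[--] both are K3 surfaces;
\item[--] both are relatively minimal elliptic surfaces over the same
curve $C$, and their generic fibres satisfy
$Y_\xi\iso\mathrm{Pic}^b(X_\xi)$ for some $b>0$ prime to the index of
$X_\xi$.
\end{itemize}
In the first case the cotangent bundles are trivial and there is nothing
to prove. In the second, $W(\Omega)$ is a sum of bundles $\Sym^m\Omega$,
with multiplicities that do not depend on the surface. For $m>0$ these
have no sections~\cite{Kob}, and Serre duality and Riemann-Roch
determine the other two cohomology groups.

Consider the third case. The class of $Y_\xi$ in the Weil-Ch\^atelet
group is $b$ times that of $X_\xi$, whose order divides the index. So
$X_\xi\iso\mathrm{Pic}^{b'}(Y_\xi)$ for some $b'>0$. Sending a point to
its $b$-th or $b'$-th multiple gives dominant rational maps
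$\varphi:X\dashrightarrow Y$ and $\varphi':Y\dashrightarrow X$ over $C$,
each defined outside a finite set.

By the canonical bundle formula, $K_X$ and $K_Y$ are $\Q$-linearly
equivalent to pull-backs of $\Q$-divisors $D_X$ and $D_Y$ on $C$. The
ramification divisor of $\varphi$ is effective and is $\Q$-linearly
equivalent to the pull-back of $D_X-D_Y$. Hence
$\deg D_X\geq\deg D_Y$, and $\varphi'$ gives the opposite inequality.
Both ramification divisors are then numerically trivial, and therefore
zero. So $\varphi$ and $\varphi'$ are \'etale wherever they are defined,
and they induce injections between $H^0(X,W)$ and $H^0(Y,W)$ in both
directions.

This proves the equality of $h^0$ for every $W$, and that of $h^2$
follows by Serre duality. In particular
$\chi(\cO)=1-h^0(\Omega)+h^0(\omega)$ agrees. Since $c_1^2=0$ and
$c_2=12\chi(\cO)$ on both surfaces, Riemann-Roch gives the equality of
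$h^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tqft}]
Invariance for $n\leq2$ follows from~(\ref{eq:states}) and
Proposition~\ref{prop:surfaces}.

Let $X_\pm$ be the threefolds of Section~\ref{sec:cy}, and compare the
terms of~(\ref{eq:states}) for $i=0$. Those with $q=0$ agree, and so do
those with $q=3$, by Serre duality and Proposition~\ref{prop:easy}.
Since $\Omega\otimes\Omega=\Omega^2\oplus\Sym^2\Omega$, the terms with
$q=1,2$ have total dimension
\[ g\,h^{1,1}+\binom{g+1}{2}h^{2,2}+\binom g2h^2(\Sym^2\Omega). \]
The Hodge numbers agree, so Proposition~\ref{prop:cy} yields
\[ \dim V_{g,0}(X_-)-\dim V_{g,0}(X_+)\geq7\binom g2. \]
For $n>3$ take $X_\pm\times E^{n-3}$. By the K\"unneth formula this
multiplies the two Poincar\'e polynomials of $V_g$ by the same non-zero
Laurent polynomial, so they remain distinct. Part a is proved.

For part b, the functoriality of $V_1=HH_*$ is proved
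in~\cite{Cal} and~\cite{CalWil}. A functorial $V_g$ would be a derived
invariant, because equivalences are given by invertible
kernels~\cite{Orl2}. So part a excludes $g\geq2$.

For $g=0$, let $C\subset\PP^3$ be a curve of positive genus and let $X$
be the blow-up of $\PP^3$ along $C$. There is a fully faithful integral
transform $\D(C)\ra\D(X)$~\cite{Orl1}, and its composition with its
adjoint has kernel $\Delta_*\cO_C$~\cite{Orl2}. If $V_0$ were functorial,
$H^*(C,\cO_C)$ would be a direct summand of $H^*(X,\cO_X)=\C$. This is
impossible, since $H^1(C,\cO_C)\neq0$.
\end{proof}

\end{document}
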